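# A strict Eilenberg–Zilber theorem for cyclic modules, with archimedean and $p$-adic bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known cyclic Eilenberg–Zilber maps commute with $b+B$ only after adding terms that raise the degree. We show that over $\mathbb Q$ no such terms are needed: there is a natural homotopy equivalence of mixed complexes, with homotopies that anticommute with $B$. This is impossible over any ring not containing $\mathbb Q$. Our operators have exponential archimedean growth and polynomial $p$-adic growth. This strengthens the theorems of Bauval and Puschnigg on entire cyclic homology, extends them to all complete valued fields of characteristic zero, and gives a Künneth theorem for the analytic cyclic homology of dagger algebras.

## 1. Introduction

For a cyclic module $X$, let $(\Omega X,b,B)$ be its normalized mixed complex. Let $X\otimes Y$ be the degreewise tensor product. Brackets denote graded commutators. The shuffle and Alexander–Whitney maps
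$$sh:\Omega X\otimes\Omega Y\to\Omega(X\otimes Y),\qquad AW:\Omega(X\otimes Y)\to\Omega X\otimes \Omega Y$$
commute with $b$ but not with $B$.

### Previous results

Künneth theorems in cyclic homology go back to Burghelea–Ogle [BO], Kassel [Ka] and Hood–Jones [HJ]. Hood and Jones proved that $sh$ and $AW$ have *coextensions*: adding terms of degrees $2,4,\dots$ makes them commute with $b+B$. For $sh$, one term suffices: $sh_\infty=sh+sh'$, where $sh'$ is the cyclic shuffle [GJ], [Lo, §4.3]. Later versions for cylindrical modules [KR] and $A_\infty$-algebras [Az] also use coextensions.

Puschnigg [Pu] constructed products and coproducts on the $\mathbb Z/2$-graded complexes that are continuous for entire cyclic homology. Bauval [Ba] constructed an explicit homotopy inverse $AW\sum_k(B\varphi)^k$ of $sh_\infty$, where $\varphi$ is the Eilenberg–Mac Lane homotopy. Her main theorem [Ba, Thm. 6.1] says that these maps are inverse equivalences between the entire cyclic complexes of complex Banach algebras. In degree $n$ her series has about $n/2$ terms, and her bound for the $k$-th is $C^{n+k}(n+1)!/(n+1-k)!$. The entire growth condition is just strong enough to absorb this factorial.

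In nonarchimedean analytic cyclic homology, Cortiñas, Meyer and Mukherjee [CMM] computed tensor products with Leavitt and Cohn path algebras. I know of no general Künneth theorem in that theory.

### New results

In each degree $n$ of its source, a natural operator $T$ is given by a matrix $T_n$ of rational linear combinations of morphisms, or pairs of morphisms, of the cyclic category. On normalized chains we use representatives on unnormalized chains. Let $\|T_n\|$ be the sum of the absolute values of all coefficients. Call an operator of fixed degree **tame** if there is an integer $C$ such that, for all $n$,
$$\|T_n\|\le C^{n+1}\quad\text{and}\quad \operatorname{lcm}\bigl(1,2,\dots,C(n+1)\bigr)^C\,T_n\ \text{ has integer coefficients.}$$

**Theorem A.** *For cyclic $\mathbb Q$-modules there are natural tame operators*
$$g:\Omega(X\otimes Y)\to\Omega X\otimes\Omega Y,\qquad f:\Omega X\otimes\Omega Y\to\Omega(X\otimes Y)$$
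*of degree $0$, and $h,h'$ of degree $1$, such that*
$$[b,f]=[B,f]=0,\qquad [b,g]=[B,g]=0,$$
$$1-fg=[b,h],\qquad 1-gf=[b,h'],\qquad [B,h]=0,\qquad [B,h']=0 .$$
*The maps $f$ and $g$ commute with the flip of the two factors.*

Section 7 shows that such a $g$ exists only over rings containing $\mathbb Q$, and that exponential growth is unavoidable.

Let $K$ be a complete valued field of characteristic $0$. Put $\theta_n=2^{n+1}$ if $K$ is archimedean, and $\theta_n=n+2$ otherwise. A *weight* is a sequence $w_n>0$ with
$$\theta_{p+q}^{-c}\le \frac{w_{p+q}}{w_pw_q}\le\theta_{p+q}^{c}$$
for some $c$. Examples are $w_n=r^n|n!|^{-\alpha}$, for any $r>0$ and $\alpha\in\mathbb R$.

Let $A$ be a unital Banach $K$-algebra, with submultiplicative norm and $\|1\|=1$. Let $\Omega_{w,j}A$ be the completion of $\Omega A$ for the norm $\sum_n w_n\theta_n^{\,j}\|\omega_n\|$. In the nonarchimedean case, norms are ultrametric and the sum is replaced by a maximum. Let $\Omega_wA$ denote either the inductive system ($j\to-\infty$) or the projective system ($j\to+\infty$).

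**Theorem B.**

1. *Over $\mathbb Q$, $AW$ has a two-term coextension $AW+AW'$, with $AW'$ tame of degree $2$, that is homotopy inverse to $sh_\infty$. The homotopies are finite sums of tame operators.*
2. *For all $K$ and $w$, both $(f,g)$ and $(sh_\infty,AW+AW')$ are pairs of inverse homotopy equivalences*
$$\Omega_wA\mathbin{\hat\otimes}\Omega_wA'\simeq\Omega_w(A\mathbin{\hat\otimes}A')$$
*for $b+B$. The first pair is a homotopy equivalence of mixed complexes.*

Bauval's setting is the inductive system with $K=\mathbb C$ and $\alpha=1/2$. Even there, strictness and finite length are new. In the nonarchimedean case, the radius $r$ is preserved exactly.

**Theorem C.** *Let $V$ be a complete discrete valuation ring whose fraction field has characteristic $0$. For all dagger $V$-algebras $R,R'$, the analytic cyclic pro-complexes of [CMM] satisfy*
$$\mathbb{HA}(R\mathbin{\hat\otimes}R')\simeq\mathbb{HA}(R)\mathbin{\hat\otimes}\mathbb{HA}(R').$$

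We define $g$ by integrating a cyclic version of Whitney's forms [Wh]. We then invert it on a family of simple cyclic modules and lift the inverse through a filtration of length five. Because this length is independent of the degree, no factorials accumulate.

## 2. Preliminaries

We work over $\mathbb Q$ unless stated otherwise.

### Conventions

Let $\mathcal C\cong\Lambda^{op}$ be the category whose morphisms $[n]\to[m]$ are the nondecreasing maps $\phi:\mathbb Z\to\mathbb Z$ with $\phi(i+n+1)=\phi(i)+m+1$, modulo $\phi\sim\phi+m+1$. Cyclic modules are covariant functors on $\mathcal C$. For an algebra, $\phi$ sends $a_0\otimes\dots\otimes a_n$ to the tensor whose $j$-th entry is $\prod_{\phi(i)=j}a_i$, with indices taken modulo $n+1$. We write $\partial_i$ for faces and $s_i$ for degeneracies. The extra degeneracy $s$ inserts $1$ in front, and induces the differential $d$ on $\Omega X$.

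As in [Ba, §3], we may compute with algebras. Indeed, the representable module $\mathbb Q\,\mathcal C([n],-)$ is a direct summand of the cyclic module of the free algebra on $a_0,\dots,a_n$. It is spanned by the monomial tensors with cyclic word $a_0\cdots a_n$. By Yoneda's lemma, formulas preserving this cyclic word define operators on all cyclic modules, and identities between them can be checked on algebras.

Tame operators are closed under sums, composites and tensor products. They are also closed under sums of exponentially many terms that are tame with a common constant. We use the same definition of tameness for families of rational matrices, uniformly in auxiliary indices $p,q\le n$. The scalars $\binom np^{\pm1}$ are tame, because
$$\frac{p!\,(n-p)!}{(n+1)!}=\int_0^1x^p(1-x)^{n-p}\,dx$$
is an integer combination of $1,\frac12,\dots,\frac1{n+1}$.

The operators $sh$, $sh'$ and $AW$ are tame. So is the homotopy $\varphi$ in the classical identities
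$$AW\,sh=1,\qquad sh\,AW=1+[b,\varphi],\tag{1}$$
since it is a signed sum of fewer than $2^{n+1}$ terms [Ba, Lemma 4.5 and §6].

### Normalization

Part (b) of the next lemma is due to Dwyer and Kan [DK]; see also [Ge].

**Lemma 2.1.**

(a) *The Dold–Kan isomorphism $X_n\cong\bigoplus_{S\subset\{1,\dots,n\}}\Omega^{|S|}X$ and its inverse are tame.*

(b) *A graded map $\Omega X\to\Omega X'$ commuting with $b$ and $d$ comes from a unique cyclic map. A graded subspace of $\Omega X$ stable under $b$ and $d$ comes from a cyclic submodule.*

*Proof.* (a) Put $X_{n,k}=\bigcap_{i<k}\ker\partial_i\subset X_n$, so that $X_{n,n}\cong\Omega^nX$. For $k<n$, the map $x\mapsto((1-s_k\partial_k)x,\partial_kx)$ is an isomorphism $X_{n,k}\to X_{n,k+1}\oplus X_{n-1,k}$, with inverse $(y,z)\mapsto y+s_kz$. Iterating $n$ times gives the decomposition, with integer coefficients of exponential total size. The summand indexed by $S$ is embedded by the injection with image $\{0\}\cup S$.

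(b) Let $\psi$ be the simplicial map given by Dold–Kan. We have $\partial_0s=1$ and $\partial_is=s\partial_{i-1}$ on $X_n$ for $1\le i\le n$. By induction on $n$, the map $\psi s-s\psi$ on $X_n$ takes values in $X'_{n+1,n+1}$. It vanishes in $\Omega^{n+1}X'$, so it is zero. Since $s$ and the simplicial operators generate $\mathcal C$, the map $\psi$ is cyclic. For a simplicial submodule $X'\subset X$, apply the same argument to $s:X'_n\to (X/X')_{n+1}$. ∎

### The harmonic decomposition

We recall the calculus of Cuntz and Quillen [CQ1]. The Karoubi operator $\kappa=1-[b,d]$ commutes with $b$ and $d$. For algebras,
$$b(\omega\,da)=(-1)^{|\omega|}(\omega a-a\omega),\qquad\kappa(\omega\,da)=(-1)^{|\omega|}da\,\omega .$$
Hence $J=b\Omega+(1-\kappa)\Omega$ is the span of the graded commutators. On $\Omega^n$,
$$\kappa^nb=b,\qquad\kappa^{n+1}d=d,\qquad(\kappa^n-1)(\kappa^{n+1}-1)=0,\qquad B=\sum_{i=0}^n\kappa^id .$$

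Let $P$ be the spectral projection onto $\ker(1-\kappa)^2$. Let $G$ be $0$ on $P\Omega$ and $(1-\kappa)^{-1}$ on $(1-P)\Omega$. Both commute with $b$ and $d$, and
$$B=(n+1)Pd,\qquad(1-\kappa)Pb=(1-\kappa)Pd=0,\qquad 1-P=[b,Gd],\qquad[B,Gd]=0.\tag{2}$$

In degree $n\ge1$, the operators $P$ and $G$ are the values at $\kappa$ of the polynomials
$$P_n(x)=\frac{(x^n-1)(x^{n+1}-1)}{n(n+1)(x-1)^2}\Bigl(1-(n-\tfrac12)(x-1)\Bigr),\qquad\frac{(1-P_n(x))^2}{1-x}.$$
Since $\kappa$ is induced by a signed sum of two morphisms, $P$ and $G$ are tame.

By Lemma 2.1, $P$ comes from a tame cyclic idempotent of $X$. So $X=X^h\oplus X^a$, where $X^h$ is *harmonic* ($P=1$) and $X^a$ is *anharmonic* ($P=0$).

Call a degree-zero map **null** if it equals $[b,h]$ with $h$ tame and $[B,h]=0$. Null maps form an ideal among tame morphisms of mixed complexes. The map $1-P$ is null. So is $[b,[B,u]]$ for every tame $u$ of degree $0$.

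## 3. The coproduct

Consider configurations $x_0\le\dots\le x_n\le x_0+1$, and set $x_{i+n+1}=x_i+1$. Let $t_i=x_{i+1}-x_i$, and let $\xi_i$ be the differential of $x_i$. The translation-invariant polynomial forms are
$$\mathcal A_n=\mathbb Q[t_0,\dots,t_n]/(\textstyle\sum t_i-1)\otimes\Lambda(\xi_0,\dots,\xi_n).$$
They form a cyclic graded commutative algebra, with $\phi$ acting by $x_i\mapsto x_{\phi(i)}$. This action commutes with the odd derivations $\delta$ and $\iota$ defined by
$$\delta t_i=\xi_{i+1}-\xi_i,\quad\delta\xi_i=0,\qquad\iota t_i=0,\quad\iota\xi_i=1 .$$
We use Koszul signs on all tensor products.

For $a_0\otimes\dots\otimes a_n$, define even elements of $\mathcal A_n\otimes\Omega A$ by
$$\hat a_j=a_j+\xi_j\,da_j,\qquad\Pi_i=\hat a_{i+1}\hat a_{i+2}\cdots\hat a_{i+n+1},\qquad \mathsf w=\sum_{i=0}^nt_i\Pi_i .$$
Let $\mathsf w_p$ be the component of $\mathsf w$ in $\mathcal A_n^p\otimes\Omega^p$. Put $Q=P\bigl(1-\frac p2(\kappa-1)\bigr)$ on $\Omega^p$, and
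$$W=\sum_p p!\,Q\,\mathsf w_p .$$
This defines $W:X_n\to\bigoplus_p\mathcal A_n^p\otimes\Omega^pX$ for every cyclic module $X$.

**Lemma 3.1.** *We have $W\phi=\phi W$ for all $\phi$ in $\mathcal C$. Moreover $\delta W=bW$ and $\iota W=BW$.*

*Proof.* For fixed $j$, the map $a\mapsto a+\xi_jda$ is a unital homomorphism. So $\phi\Pi_i(x)=\Pi_k(\phi x)$ whenever $\phi(i)\le k<\phi(i+1)$. Also $\phi t_i$ is the sum of the $t_k$ over these $k$. This proves the first claim.

By (2), we have $Qb=bQ=Pb$, $Qd=Pd$ and $BQ=B$. The derivations $\iota$ and $d$ agree on every $\hat a_j$ and $t_j$, so $\iota \mathsf w_{p+1}=d\mathsf w_p$. Hence
$$(p+1)!\,\iota Q\mathsf w_{p+1}=(p+1)!\,Pd\mathsf w_p=p!\,BQ\mathsf w_p ,$$
which is $\iota W=BW$.

Let $R_j=\hat a_{j+1}\cdots\hat a_{j+n}$. Since $\xi_j^2=0$,
$$\delta \mathsf w=\sum_j\xi_j(\Pi_{j-1}-\Pi_j)=\sum_j\xi_j(a_jR_j-R_ja_j)=b\sum_jR_j\,\xi_j\,da_j .$$
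Modulo $\mathcal A_n\otimes J$, even factors may be permuted cyclically. Therefore
$$\mathsf w\equiv\hat a_0\cdots\hat a_n,\tag{3}$$
and the component of degree $p+1$ of $\sum_jR_j\xi_jda_j$ is congruent to $(p+1)\mathsf w_{p+1}$. Since $Pb$ kills $J$, we get $\delta Q\mathsf w_p=(p+1)\,bQ\mathsf w_{p+1}$. This is $\delta W=bW$. ∎

Let $\int_n$ denote integration of $n$-forms over $\{0=x_0\le x_1\le\dots\le x_n\le1\}$, oriented by $\xi_1\cdots\xi_n$. It is zero on forms of other degrees. Put $\epsilon_n=(-1)^{n(n-1)/2}$, and define
$$g(x\otimes y)=\epsilon_n\int_nW(x)\,W(y)\ \in\ \Omega X\otimes\Omega Y\qquad(x\in X_n,\ y\in Y_n).\tag{4}$$

Let $\pi:\Omega(A\otimes A')\to\Omega A\otimes\Omega A'$ be the homomorphism of differential graded algebras that is the identity in degree $0$.

**Proposition 3.2.** *Formula (4) defines a tame morphism of mixed complexes that commutes with the flip. Furthermore:*

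(a) *If $X$ is the constant module $\mathbb Q$, then $g=P$.*

(b) *The $(p,q)$-component of $g$ is congruent to $\binom{p+q}{p}^{-1}\pi_{p,q}$ modulo $J\otimes\Omega+\Omega\otimes J$. In particular $g\,sh\equiv1$.*

*Proof.* Put $\Phi(x\otimes y)=W(x)W(y)$. Since $W$ is even, $\Phi$ commutes with the flip and satisfies the three identities of Lemma 3.1. If $z$ is in the image of $s_i$, then $\Phi(z)$ does not involve $\xi_{i+1}$, so $g(z)=0$. Thus $g$ is defined on normalized chains.

Stokes' formula reads $\int_n\delta\alpha=-\sum_i(-1)^i\int_{n-1}\partial_i\alpha$. Hence, for $z$ of degree $n$,
$$g(bz)=-\epsilon_{n-1}\int_nb\Phi(z)=(-1)^{n-1}\epsilon_{n-1}\,b\int_n\Phi(z)=b\,g(z).$$

Next, $B=\sum_i(-1)^{ni}\phi_i$, where $\phi_i(a_0\otimes\dots\otimes a_n)=1\otimes a_i\otimes\dots\otimes a_{i+n}$. For $\alpha=F(t)\,\xi_0\cdots\xi_n$ we have
$$(-1)^{ni}\int_{n+1}\phi_i\alpha=\int_nt_{i-1}F(t)\,\xi_1\cdots\xi_n .$$
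Indeed, once the gaps are fixed, the configurations $0\le x_i\le\dots\le x_{i+n}\le1$ form an interval of length $t_{i-1}$. The sum over $i$ is $\int_n\iota\alpha$. Therefore
$$g(Bz)=\epsilon_{n+1}\int_nB\Phi(z)=(-1)^n\epsilon_{n+1}\,B\int_n\Phi(z)=B\,g(z).$$

The integral of $t_it_j$ over the simplex is $1/(n+2)!$ or $2/(n+2)!$. So $g_{p,q}$ is $\frac{p!\,q!}{(n+2)!}\,Q\otimes Q$ applied to an integer combination, of exponential total size, of tensor products of words in the $a_j$ and $da_j$. Each word has at most $2^n$ terms when expanded by $da=1\otimes a-a\otimes1$. Hence $g$ is tame.

(a) On $\xi_0=0$, the degree-$n$ part of $\Pi_i(y)$ is $\epsilon_n\xi_1\cdots\xi_n\otimes\kappa^{n-i}y$. The integral of $t_i$ is $1/(n+1)!$. Thus
$$g=\frac1{n+1}Q\sum_{i=0}^n\kappa^i=Q\Bigl(1+\frac n2(\kappa-1)\Bigr)=P.$$

(b) Modulo $J$, we may replace $Q$ by $1$ and use (3) in each factor. On $\xi_0=0$, the degree-$n$ part of $\prod_j\hat a_j\hat a'_j$ is $\epsilon_n\xi_1\cdots\xi_n\otimes\pi(z)$. The simplex has volume $1/n!$, which gives the congruence. Finally, $\pi\,sh=\binom{p+q}p$ on $\Omega^p\otimes\Omega^q$. ∎

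By (b), the transpose of $g$ sends closed graded traces of degrees $p$ and $q$ to $\binom{p+q}p^{-1}$ times their cup product in the sense of Connes [Co].

## 4. Proof of Theorem A

### 4.1. An anharmonic factor

Let $U=\mathbb Q\,\mathcal C([0],-)$, so that $U_n=\bigoplus_{i=0}^n\mathbb Q\xi_i$. Let $\varepsilon:U\to\mathbb Q$ send each $\xi_i$ to $1$. The complex $\Omega U$ has basis $\xi_0,B\xi_0$, and $b=0$ on it.

**Lemma 4.1.** *For $X$ anharmonic and $Y$ arbitrary, there is a natural tame operator $u$ of degree $0$ on $\Omega(X\otimes Y)$ with $[b,[B,u]]=P$. In particular, the identity of $\Omega(X\otimes Y)$ is null.*

*Proof.* We first construct a cyclic section of $\varepsilon\otimes1:U\otimes X\to X$. The map $j(x)=\xi_0\otimes x$ is a simplicial section. On $b\Omega^{n+1}X$, set
$$j_0=\frac1{n+1}\sum_{i=0}^n\kappa^i\,j\,\kappa^{n+1-i}.$$
It takes values in $b\Omega^{n+1}(U\otimes X)$. It commutes with $\kappa$, since $\kappa^{n+1}=1$ on both spaces.

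Put $\sigma=j_0\,bdG+d\,j_0\,bG$. Using $bd+db=1-\kappa$ and $(1-\kappa)G=1$ on $\Omega X$, we find
$$b\sigma=j_0b=\sigma b,\qquad d\sigma=dj_0bdG=\sigma d,\qquad(\varepsilon\otimes1)\sigma=1 .$$
By Lemma 2.1, $\sigma$ comes from a tame cyclic section $X\to U\otimes X$.

Let $Z=X\otimes Y$. Composing $\sigma\otimes1$ with the coproduct $g$ for the pair $(U,Z)$ gives a tame morphism of mixed complexes $\Omega Z\to\Omega U\otimes\Omega Z$. By naturality for $\varepsilon$ and Proposition 3.2(a), it has the form
$$z\mapsto\xi_0\otimes Pz+B\xi_0\otimes cz .$$
Its compatibility with $b$ and $B$ says that $[b,c]=0$ and $[B,c]=P$.

By (1) and (2), the tame operator $\eta=sh\,(Gd\otimes1)\,AW-\varphi$ satisfies $[b,\eta]=1$. Take $u=c\eta$. Then $[b,u]=-c$, so
$$[b,[B,u]]=-[B,[b,u]]=P .$$
Since $1-P$ is also null, so is the identity. ∎

### 4.2. The simple harmonic modules

Let $L=\ker\varepsilon\subset U$, with basis $e_i=\xi_i-\xi_0$ ($1\le i\le n$) in degree $n$. Put $L_p=\Lambda^pL$. In degree $n$ it has the basis of wedge monomials $e_S$, where $S\subset\{1,\dots,n\}$ and $|S|=p$. Thus $\Omega L_p$ is one-dimensional and concentrated in degree $p$. In particular $L_p$ is harmonic, and $J=0$ for it.

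The module $\operatorname{Sym}^2L$ is anharmonic. Indeed, its normalization has basis $e_1^2$ in degree $1$ and $e_1e_2$ in degree $2$, with
$$d(e_1^2)=-2e_1e_2,\qquad b(e_1e_2)=-e_1^2 .$$
So $\kappa=-1$.

Morphisms of $\mathcal C$ act on these modules, in the monomial bases, by integer matrices of exponential size. Hence tame operators evaluate on them to tame matrices.

View $L_p\otimes L_q$ inside $L^{\otimes(p+q)}$. Total antisymmetrization is a cyclic idempotent $E$ of $L_p\otimes L_q$, with image isomorphic to $L_{p+q}$. On normalized chains its image is spanned by
$$z_{p,q}=sh(e_{\{1,\dots,p\}}\otimes e_{\{1,\dots,q\}})=\sum_{S\sqcup T=\{1,\dots,p+q\},\ |S|=p}\operatorname{sgn}(S,T)\,e_S\otimes e_T .\tag{5}$$

**Lemma 4.2.** *There is a tame family of degree-zero operators $u^{p,q}$ on $\Omega(L_p\otimes L_q)$ with $[b,[B,u^{p,q}]]=P-E$.*

*Proof.* If $pq=0$, take $u^{p,q}=0$. Otherwise we factor $1-E$ tamely through $\operatorname{Sym}^2L\otimes L_{p-1}\otimes L_{q-1}$.

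For $0\le j\le\min(p,q)$, let $H_j$ be $(-1)^j$ times the average of the $\binom pj\binom qj$ ways of exchanging, in order, $j$ factors of the first wedge with $j$ factors of the second. These are tame cyclic endomorphisms of $L_p\otimes L_q$. They are the averages over the double cosets of $S_p\times S_q$ in $S_{p+q}$, for the action twisted by the sign. So
$$H_0=1,\qquad E=\sum_j\mu_jH_j,\qquad\mu_j=\binom pj\binom qj\Big/\binom{p+q}p .$$

Suppose $j$ factors have been exchanged. Of the $pq$ possible further single exchanges, $j^2$ lower this number and $(p-j)(q-j)$ raise it. This gives the classical Bernoulli–Laplace recurrence
$$pq\,(1-H_1)H_j=j^2(H_j-H_{j-1})+(p-j)(q-j)(H_j-H_{j+1}).$$
Put $r_j=\mu_j(p-j)(q-j)=\mu_{j+1}(j+1)^2$. The recurrence telescopes to
$$pq\,(1-H_1)\sum_{i\le j}\mu_iH_i=r_j(H_j-H_{j+1}).$$
Since $1-E=\sum_j\bigl(\sum_{i>j}\mu_i\bigr)(H_j-H_{j+1})$, we obtain $1-E=(1-H_1)\Gamma$, where
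$$\Gamma=\sum_{j<\min(p,q)}\frac{pq}{r_j}\Bigl(\sum_{i>j}\mu_i\Bigr)\sum_{i\le j}\mu_iH_i$$
is tame.

Also $1-H_1=\beta\alpha$, where $\alpha$ and $\beta$ are the following tame cyclic maps, to and from $\operatorname{Sym}^2L\otimes L_{p-1}\otimes L_{q-1}$:
$$\alpha(v_1\wedge\dots\wedge v_p\otimes v'_1\wedge\dots\wedge v'_q)=\frac1{pq}\sum_{i,k}(-1)^{i+k}\,v_iv'_k\otimes v_{\hat\imath}\otimes v'_{\hat k},$$
$$\beta(vv'\otimes\omega\otimes\omega')=v\wedge\omega\otimes v'\wedge\omega'+v'\wedge\omega\otimes v\wedge\omega' .$$
Here $v_{\hat\imath}$ is the wedge with $v_i$ omitted.

Take the operator $u$ of Lemma 4.1 for $X=\operatorname{Sym}^2L$ and $Y=L_{p-1}\otimes L_{q-1}$, and set $u^{p,q}=\beta u\alpha\Gamma$. Then $[b,[B,u^{p,q}]]=P(1-E)=P-E$. ∎

### 4.3. Lifting

Consider natural operators between functors of $(X,Y)$ that are direct summands of sums of the functors $X_m\otimes Y_n$. The **symbol** of such an operator is the family of its values on the pairs $(L_p,L_q)$.

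**Lemma 4.3.**

(a) *Every tame family of degree-zero operators on the $\Omega(L_p\otimes L_q)$ is the symbol of a natural tame operator on $\Omega(X\otimes Y)$.*

(b) *For harmonic $X$ and $Y$, any composite of five natural operators with zero symbol vanishes.*

*Proof.* (a) Lemma 2.1(a) gives a natural isomorphism, tame in both directions,
$$X_n\otimes Y_n\cong\bigoplus_{p,q\le n}(L_p\otimes L_q)_n\otimes\Omega^pX\otimes\Omega^qY .$$
Extend the given operators by zero on degenerate chains and let them act on the first tensor factor. Then compress to the summand $\Omega^n(X\otimes Y)$.

(b) For harmonic $X$, (2) gives $bdb=dbd=0$. So $b$ and $d$ map each term of
$$\Omega X\ \supset\ b\Omega X+d\Omega X\ \supset\ bd\Omega X+db\Omega X\ \supset\ 0$$
into the next. By Lemma 2.1(b), this comes from a cyclic filtration $X=X^{(0)}\supset X^{(1)}\supset X^{(2)}\supset0$ whose quotients are direct sums of modules $L_p$. The same holds for $Y$.

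Each of our functors $\mathcal F$ is exact and preserves direct sums in each variable. Filter it by
$$\mathcal F^k=\sum_{i+j=k}\mathcal F(X^{(i)},Y^{(j)}).$$
An operator with zero symbol vanishes on pairs of filtration quotients, so it raises $k$ by one. Finally, $\mathcal F^5=0$. ∎

*Proof of Theorem A.* First let $X$ and $Y$ be harmonic. Lift the family $u^{p,q}$ to a natural tame operator $u$, and put
$$v=1-P+[b,[B,u]].$$
This map is null, and its symbol is the idempotent $1-E$. So $(v^2-v)^5=0$.

Fix a polynomial $\chi\in\mathbb Q[x]$ with $\chi\equiv0\pmod{x^5}$ and $\chi\equiv1\pmod{(x-1)^5}$. Then $e=\chi(v)$ is a null idempotent with symbol $1-E$. Let $N=(1-e)\,\Omega(X\otimes Y)$, a mixed subcomplex, and put
$$f_0=(1-e)\,sh:\Omega X\otimes\Omega Y\to N .$$

On $(L_p,L_q)$, both $N$ and $\Omega X\otimes\Omega Y$ are one-dimensional. There $f_0$ and $g|_N$ are mutually inverse, by (5) and Proposition 3.2(b). By Lemma 4.3(b), both $gf_0$ and $f_0g|_N$ are therefore unipotent. So $g|_N$ is an isomorphism, with tame inverse
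$$f=f_0\sum_{i=0}^4(1-gf_0)^i .$$
As the inverse of a morphism of mixed complexes, $f$ commutes with $b$ and $B$. We have $gf=1$, and $1-fg=(1-fg)e$ is null.

For general $X$ and $Y$, use the tame decomposition
$$X\otimes Y=(X^h\otimes Y^h)\oplus(X^a\otimes Y)\oplus(X^h\otimes Y^a).$$
On the last two summands $g$ vanishes, and the identity is null by Lemma 4.1. Extend $f$ by zero. Then $1-fg$ is null, say $1-fg=[b,h]$. Also
$$1-gf=1-P\otimes P=[b,h'],\qquad h'=Gd\otimes1+P\otimes Gd,$$
and $[B,h']=0$ by (2).

Since $g$ commutes with the flip, averaging $f$ and $h$ with their conjugates under the flip preserves all these identities. This makes $f$ symmetric. ∎

## 5. Proof of Theorem B

**(1)** In this part, $\simeq$ means homotopic for $b+B$ through a finite sum of tame operators of odd positive degree. Put $P_2=P\otimes P\simeq1$ and
$$\psi=g\,sh_\infty P_2+1-P_2\ \simeq\ g\,sh_\infty .$$
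The symbol of $g\,sh$ is $1$, and that of $g\,sh'$ is $0$ for degree reasons. By Lemma 4.3(b), $(1-\psi)^5=0$. So $\psi^{-1}$ is a finite sum of tame operators of even nonnegative degree.

A morphism $[p]\to[p']$ with $p'>p+1$ has degenerate image. Hence natural endomorphisms of $\Omega X\otimes\Omega Y$ have degree at most $2$ (compare [Ba, §3]). It follows that $g'=\psi^{-1}g$ has just two components, $g'_0$ and $g'_2$, of degrees $0$ and $2$.

We have $g'sh_\infty\simeq1$. Also $sh_\infty\simeq fg\,sh_\infty\simeq f\psi$, so $sh_\infty g'\simeq1$. The degree-zero part of this last homotopy relation is $1-sh\,g'_0=[b,k]$, with $k$ tame of degree $1$. By (1), $AW-g'_0=[b,AW\,k]$. Therefore
$$g'+[b+B,AW\,k]=AW+AW',\qquad AW'=g'_2+[B,AW\,k],$$
is the required coextension.

**(2)** Morphisms of $\mathcal C$ act on the projective tensor powers of $A$ with norm at most $1$. For a prime $\ell$, we have $|\operatorname{lcm}(1,\dots,m)|_\ell^{-1}\le m$. By Ostrowski's theorem, a tame operator therefore has norm at most $\theta_n^{C}$ in degree $n$, for some $C$ depending on the operator and on $K$.

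For fixed $i$, the ratio $w_{n+i}/w_n$ is also bounded by a power of $\theta_n$. So a tame operator is bounded between the completions with weights $w_n\theta_n^{\,j}$ in the total degree $n$, after a fixed shift of $j$.

The space $\Omega_{w,j}A\mathbin{\hat\otimes}\Omega_{w,j}A'$ has weights $w_pw_q(\theta_p\theta_q)^j$. Since $\theta_{p+q}\le\theta_p\theta_q\le\theta_{p+q}^2$, these define the same inductive and projective systems as the weights $w_{p+q}\theta_{p+q}^{\,j}$. Hence all the maps, homotopies and identities extend to the completions. ∎

The homotopy that makes $sh_\infty$ associative [Ba, Prop. 4.7], [GJ] is a signed sum of exponentially many cyclic shuffles. It is tame, so associativity up to homotopy also holds on all these completions.

## 6. Proof of Theorem C

Let $\varpi$ be a uniformizer of $V$, and let $F$ be its fraction field. Let $R^+$ be the unitalization of $R$, and put $A=R^+\otimes F$. Below, $S$ ranges over the bounded $V$-submodules of $R^+$ containing $1$. Since $R$ is a dagger algebra,
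$$S_l=\sum_j\varpi^{\lfloor j/l\rfloor}S^j$$
is bounded for each $l\ge1$.

For $\lambda>0$, let $\Omega_\lambda A$ be $\Omega A$ with the bornology generated by the scalar multiples of the sets
$$\langle S\rangle_\lambda=\sum_n\varpi^{-\lfloor\lambda n\rfloor}S(dS)^n .$$
These spaces form a projective system as $\lambda\to0$.

**Step 1: tame operators act on these systems.** In degree $n$, the coefficients of a tame operator have valuation at least $-O(\log(n+2))$. A morphism $[n]\to[n']$ maps $S^{\otimes(n+1)}$ into $\varpi^{-\lfloor(n+1)/l\rfloor}S_l^{\otimes(n'+1)}$, and $l$ is arbitrary. So a tame operator is bounded from level $\lambda'$ to level $\lambda$ whenever $\lambda'<\lambda$. The same argument applies in two variables. Note that the bornology of $\Omega_\lambda A\otimes\Omega_\lambda A'$ is given by the same growth condition in the total degree.

**Step 2: the bornology of $\mathbb{HA}$.** We recall the definition [CMM, §§2.2 and 3]. Consider the tube algebra
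$$\mathcal U_m=\bigoplus_k\varpi^{-\lfloor k/m\rfloor}\Omega^{2k}R$$
of nonunital even forms, with the Fedosov product $x\odot y=xy-dx\,dy$. Give it the linear growth bornology, generated by the sets $\sum_i\varpi^iM^{\odot(i+1)}$ with $M$ bounded. For a dagger algebra $R$, the pro-complex $\mathbb{HA}(R)$ is the system of completed $X$-complexes of the algebras $\mathcal U_m\otimes F$.

By [CQ2], the uncompleted $X$-complex, with a copy of $F$ added, is $\Omega A$ with differential
$$D=b-(1+\kappa)d\ \text{ on odd forms},\qquad D=B-\sum_{j<k}\kappa^{2j}b\ \text{ on }\Omega^{2k}.$$
Here $x\,da$ corresponds to the class of $x\,\mathbf da$, where $\mathbf d$ is the universal derivation of the tensor algebra.

We claim that the $m$-th bornology lies between those of $\Omega_{1/4m}A$ and $\Omega_{1/2m}A$.

First consider even forms. For $M=\varpi^{-2}(dS)^{4m}$, we have $\varpi^iM^{\odot(i+1)}=\varpi^{-i-2}(dS)^{4m(i+1)}$. Multiplying by $\sum_{k<2m}S(dS)^{2k}$ shows that the even part of $\langle S\rangle_{1/4m}$ is bounded.

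Conversely, any bounded $M$ lies in some $\sum_{k\le k_0}\varpi^{-\lfloor k/m\rfloor}S(dS)^{2k}$. Put $l=2k_0+1$. By the Leibniz rule, a product of $i+1$ elements of $M$ is a sum of monomials $c_0dc_1\cdots dc_{2k}$ with coefficients in $\varpi^{-\lfloor k/m\rfloor}V$, each involving at most $l(i+1)$ letters from $S$. Hence $\varpi^iM^{\odot(i+1)}\subset\varpi^{-1}\langle S_l\rangle_{1/2m}$.

The odd bornology is generated by the classes $x\,\mathbf dy$, with $x$ and $y$ in sets of linear growth. The Leibniz rule and cyclic permutation reduce $y\in\varpi^iM^{\odot(i+1)}$ first to $y\in M$, and then to $y$ in a bounded subset of $R$. Throughout, $x$ stays in a fixed multiple of a set of linear growth. So the odd case follows from the even case. This proves the claim.

Thus $F\oplus\mathbb{HA}(R)$ is the completion of the system $(\Omega_\lambda A,D)$.

**Step 3: the differential.** We check that the Cuntz–Quillen comparison of $D$ with $b+B$ is tame. The space $(1-P)\Omega$ is the direct sum of the blocks
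$$(1-P)\bigl(b\Omega^n\oplus d\Omega^{n-1}\bigr),\qquad n\ge1,$$
cut out by the tame projections $Gbd$ and $Gdb$. On the $n$-th block, $\kappa^n=1$ and $B=0$.

If $n$ is odd, then $D=b$ on the block, and $Gd$ contracts it. If $n=2k$, let $\rho=\frac1k\sum_{j<k}\kappa^{2j}$, an idempotent. Then $D=-k\rho b-(1+\kappa)d$ on the block. It is contracted by
$$\frac1k\Bigl(\sum_{j<k}j\kappa^{2j}b-\rho\,Gd\Bigr),$$
because $(1-\kappa^2)\sum_{j<k}j\kappa^{2j}=k(\rho-1)$. So $((1-P)\Omega,D)$ has a tame contraction.

Let $\gamma$ be multiplication by $\gamma_n=(-1)^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!$ in degree $n$. By (2), $D=\gamma^{-1}(b+B)\gamma$ on $P\Omega$. The ratios $\gamma_{n+1}/\gamma_n$ and $\gamma_{p+q}/(\gamma_p\gamma_q)$, and their inverses, are tame. So the operators of Theorem A remain tame when compressed to the harmonic parts and conjugated by $\gamma$ and $\gamma\otimes\gamma$.

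Write $R^+\mathbin{\hat\otimes}R'^+=I^+$, where $I=R\oplus R'\oplus(R\mathbin{\hat\otimes}R')$. This is again a dagger algebra [CMM, §2.1]. Steps 1–3 give a natural homotopy equivalence
$$F\oplus\mathbb{HA}(I)\simeq\bigl(F\oplus\mathbb{HA}(R)\bigr)\mathbin{\hat\otimes}\bigl(F\oplus\mathbb{HA}(R')\bigr).\tag{6}$$

**Step 4: removing the units.** The zero endomorphisms of $R$ and $R'$ induce commuting idempotents $\zeta,\zeta'$ on both sides of (6). On the right, the image of $(1-\zeta)(1-\zeta')$ is $\mathbb{HA}(R)\mathbin{\hat\otimes}\mathbb{HA}(R')$.

By the excision theorem [CMM, §5], $\mathbb{HA}$ takes extensions with a bounded linear section to exact triangles. Apply this to the split extensions
$$R\mathbin{\hat\otimes}R'^+\to I\to R',\qquad R\mathbin{\hat\otimes}R'\to R\mathbin{\hat\otimes}R'^+\to R .$$
It follows that the image of $(1-\zeta)(1-\zeta')$ on the left of (6) is equivalent to $\mathbb{HA}(R\mathbin{\hat\otimes}R')$. ∎

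## 7. Optimality

The modules $L_p$ are defined over any commutative ring $\Bbbk$. By (1), the $b$-homology of $\Omega(L_p\otimes L_q)$ is free of rank one on $z_{p,q}$.

**Proposition 7.1.**

(a) *Let $\ell\ge1$. Suppose that some morphism of mixed complexes $g:\Omega(L_2\otimes L_{2\ell-1})\to\Omega L_2\otimes\Omega L_{2\ell-1}$ over $\Bbbk$ is a $b$-quasi-isomorphism. Then $\ell$ is invertible in $\Bbbk$. So a strict equivalence as in Theorem A exists over $\Bbbk$ if and only if $\Bbbk$ is a $\mathbb Q$-algebra.*

(b) *Over $\mathbb Q$, any natural $b$-chain map $f$ that induces the shuffle map on homology satisfies $\|f_n\|\ge\binom n{\lfloor n/2\rfloor}$.*

*Proof.* (a) Put $p=2$, $q=2\ell-1$, $n=p+q$ and $z=z_{p,q}$. Partition $\{1,\dots,n\}$ as $\{i\}\sqcup\{j\}\sqcup S\sqcup T$, with $|S|=p-1$. The element
$$(e_i-e_j)\wedge\bigwedge_{k\in S}(e_k-e_j)\ \otimes\ (e_i-e_j)\wedge\bigwedge_{k\in T}(e_k-e_j)$$
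does not involve $\xi_0$, so its class lies in $d\Omega^{n-1}$. Monomials missing an index are degenerate, so this class is
$$-\bigl(e_i\wedge e_S\otimes e_j\wedge e_T+e_j\wedge e_S\otimes e_i\wedge e_T\bigr).$$
Hence all terms of (5) are congruent modulo $d\Omega^{n-1}$. So $z=\binom npz_0+dy$, where $z_0$ is one of these terms.

Since $bz=0$ and $\Omega^{n+1}=0$, we have $\kappa z=z$. Applying $\sum_{k<n}\kappa^k$ gives
$$nz=\binom np\sum_{k<n}\kappa^kz_0+By .$$
Now $gB=Bg=0$, so $n\,g(z)\in\binom np\Bbbk$. That is, $(2\ell+1)g(z)\in\ell(2\ell+1)\Bbbk$, which forces $g(z)\in\ell\Bbbk$. As $g(z)$ is a unit, so is $\ell$.

(b) On $(L_p,L_q)$ with $p+q=n$, the map $f$ sends the generator to $z_{p,q}$. The wedge product sends $z_{p,q}$ to $\binom np\,e_1\wedge\dots\wedge e_n$. A single pair of morphisms contributes a wedge of $n$ vectors of the form $\xi_i-\xi_j$. Such a wedge is $0$ or $\pm e_1\wedge\dots\wedge e_n$, by the unimodularity of incidence matrices. Thus $\|f_n\|\ge\binom np$ for every $p$. ∎
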